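\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\hhat}{\widehat{h}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\sep}{\mathrm{sep}}
\newcommand{\tor}{\mathrm{tor}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Aut}{Aut}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Lehmer inequalities for Drinfeld modules with bad reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

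\begin{document}

\begin{abstract}
Suppose that a Drinfeld module of rank $r\ge2$ has reduction of rank $r-1$ at one place. We prove that its non-torsion points of degree $d$ have canonical height at least $c\,d^{-1-2/r}$, where the conjectured bound is $c/d$. For $\F_q[t]$-modules of finite characteristic all of whose bad places are of this kind, we find the best possible bound in terms of the separable degree. We also obtain Mordell-Weil type theorems over infinite algebraic extensions.
\end{abstract}

\maketitle

\section{Introduction}

A question of Lehmer \cite{Leh} asks for a constant $c>0$ such that each nonzero algebraic number of degree $d$ either is a root of unity or has height at least $c/d$. Dobrowolski \cite{Dob} came within a power of $\log d$ of this bound. For elliptic curves, and again up to logarithms, Masser \cite{Mas} obtained the exponent $3$ in place of $1$. When the $j$-invariant is not integral, the exponent was lowered to $2$ in \cite{HiSi} and to $15/8$ in \cite{Dav}. For curves with a supersingular prime, see the recent note \cite{Mel}.

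This paper deals with the same question for Drinfeld modules, which was raised by Denis (see \cite{Den}, \cite{DenL} and Conjecture~\ref{C:Denis} below). For almost all modules of rank $r\ge 2$ we obtain an exponent which is smaller than $2$ and which tends to $1$ as $r$ grows. We first fix the notation.

Let $q$ be a power of a prime $p$. Let $F$ be a function field in one variable over $\F_q$, let $\infty$ be one of its places, and let $A\subset F$ be the ring of functions with no pole outside $\infty$. We write $|\mathfrak g|=\#(A/\mathfrak g)$ for a nonzero ideal $\mathfrak g$ and $|b|=|bA|$ for a nonzero $b\in A$. This gives an absolute value on the completion $F_\infty$.

Throughout, $K$ is an infinite, finitely generated extension of $\F_q$ with a morphism $i:A\to K$, and $\phi:A\to K\{\tau\}$ is a Drinfeld module of rank $r$ (see \cite{Goss}). Thus $\phi_b$ is an additive polynomial of degree $|b|^r$ with linear coefficient $i(b)$. The characteristic of $\phi$ is \emph{generic} if $i$ is injective and \emph{finite} otherwise. We denote by $\phi[b]$ and $\phi_{\tor}$ the $b$-torsion and the full torsion of $\phi(K^{\alg})$, and by $\hhat$ the canonical height of \cite{Den}.

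Bounds of Dobrowolski's type are known for the Carlitz module \cite{Den}, for modules with many supersingular primes \cite{Dem}, and for modules with complex multiplication \cite{BoGa}. They all depend on endomorphisms which lift a Frobenius. Points in abelian extensions are treated in \cite{DaPa}. For an arbitrary $\phi$, Ghioca \cite[Theorems 4.5 and 4.15]{Ghi} proved that a non-torsion point $x$ of degree $d$ satisfies
\begin{equation}\label{E:Ghioca}
\hhat(x)\ge c\,C^{-|S_x|}/d,
\end{equation}
where $S_x$ is the set of places of $K(x)$ of bad reduction; see also \cite{Ing}. The size of $S_x$ can be proportional to $d$. Bounds which are polynomial in $d$ appear in \cite{Loc} for finite characteristic and in \cite{BoGa} for generic characteristic. We know of no published bound with exponent below $2$ which holds for all points and does not require a lift of Frobenius.

Our main result is Theorem~\ref{T:main}. If the rank of $\phi$ drops by $m\ge1$ at some place at which $i(A)$ is integral, it gives
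$$\hhat(x)\ge c\,(d\log 2d)^{-\kappa},\qquad \kappa=\frac{m(r+1)(r+2)}{r^2+r+m},$$
for every non-torsion $x\in K^{\alg}$, in any characteristic. In the usual case $m=1$ we have $\kappa<1+2/r$. Along the way we replace the right side of \eqref{E:Ghioca}, for a fixed $\phi$, by a negative power of $|S_x|$ with no factor $1/d$ (Theorem~\ref{T:places}). We also bound the height in terms of the wild ramification above a single place (Theorem~\ref{T:wild}). Both bounds lead to structure theorems in the spirit of \cite{Poo}, \cite{Wan} and \cite{Ghi} (Theorem~\ref{T:MW}).

Our second main result is Theorem~\ref{T:sep}. Let $A=\F_q[t]$, let $\phi$ have finite characteristic and height $h$, and suppose that $\phi$ has bad places, all with $m=1$. Then
$$\hhat(x)\ge c\,[K(x):K]_{\sep}^{-r/(r-h)}$$
for every non-torsion $x$, and this is optimal up to the value of $c$.

Several of our tools are borrowed. Proposition~\ref{P:equi} is an additive form of the discrepancy inequality of Baker and Petsche \cite{BaPe}. Theorem~\ref{T:places} is the pigeonhole argument of Hindry and Silverman \cite{HiSi}, whose dynamical versions are in \cite{Bak} and \cite{Ben}. On elliptic curves, ramification at a multiplicative place was used by David \cite{Dav} to pass below the exponent $2$; see also \cite{Pot}.

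\section{Heights and local energies}

We fix a coherent good set $U$ of valuations on $K$, constructed as in \cite[Section 3]{Ghi} from the prime divisors of a normal projective model. Each $v\in U$ has range $\Z$ and a degree $\deg v>0$. The absolute values $|y|_v=\exp(-\deg v\cdot v(y))$ satisfy the product formula, and $\sum_{w|v}e(w|v)f(w|v)=[L:K]$ for each finite extension $L$ of $K$.

Let $\C_v$ be the completed algebraic closure of $K_v$, and fix a $K$-embedding $K^{\alg}\subset\C_v$. The symbols $\Prob$ and $\E$ denote probability and expectation as $\sigma$ varies in $\Aut(K^{\alg}/K)$ with its Haar measure. Thus $\sigma x$ is uniformly distributed on the $N(x):=[K(x):K]_{\sep}$ distinct conjugates of $x$. Taking norms gives
\begin{equation}\label{E:product}
\sum_{v\in U}\E\log|\sigma y|_v=0\quad\text{for all nonzero }y\in K^{\alg}.
\end{equation}
For any non-constant $a\in A$, the local and global heights are
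$$G_v(y)=\lim_{n\to\infty}|a|^{-rn}\log^+|\phi_{a^n}(y)|_v,\qquad \hhat(x)=\sum_{v\in U}\E\,G_v(\sigma x).$$
They are non-negative and subadditive, they vanish on $\phi_{\tor}$, and $\phi_b$ multiplies them by $|b|^r$ (see \cite{Poo} and \cite[Section 2]{Ghi}).

\begin{definition}
A place $v\in U$ is \emph{finite} if $i(A)$ is integral at $v$. It is \emph{bad} if no conjugate $\gamma^{-1}\phi\gamma$, with $\gamma\in\C_v^*$, has integral coefficients and unit leading coefficients.

If $w$ is a place above $v$ of a finite extension $L$ of $K$, its \emph{weight} is
$$\omega(w)=e(w|v)f(w|v)/[L:K].$$
For $x\in K^{\alg}$, we let $e_v(x)$ be the largest power of $p$ which divides $e(w|v)$ for some place $w|v$ of $K(x)$.
\end{definition}

The weight $\omega(w)$ is the probability that $y\mapsto|\sigma y|_v$ induces $w$ on $L$. This is standard for separable extensions, and a purely inseparable extension changes neither quantity. In particular, $\omega(w)\ge 1/[L:K]_{\sep}$.

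Implied constants depend only on $\phi$, $K$, $U$ and on choices made once for these data. In proving our theorems we may replace $K$ by a fixed finite extension $K'$, with the places and degrees of \cite[Section 2]{Ghi}. Indeed, $\hhat$ does not change, and $[K(x):K]$ and $N(x)$ do not increase. Moreover, $e_v(x)$ grows by a factor at most $[K':K]$, and a place of $K'L$ above $w$ has weight at least $\omega(w)/[K':K]$. We may also replace $\phi$ by a conjugate.

So we fix a non-constant $a\in A$ with $i(a)\ne0$, and we assume in all proofs that the separable polynomial $f=\phi_a$ is monic. Let $S$ be the finite set of places at which some coefficient of $f$ is not integral. Outside $S$ the reduction is good \cite[Lemma 4.3]{Ghi}. Conjugation by $\gamma$ leaves the leading coefficient of $f$ a unit only if $\gamma$ is a unit. Hence $S$ is exactly the set of bad places.

Let $v\in S$; we often omit it from the notation. The polynomial $f$ has a root of absolute value greater than $1$. Fix $R=R_v$ greater than the absolute values of all its roots. For $\rho>0$ put
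$$D_\rho=\{y\in\C_v: |y|\le\rho\},\qquad J_\rho=\phi_{\tor}+D_\rho,$$
and let $\|\cdot\|_\rho$ be the supremum norm on $D_\rho$. Define $\rho_n=\rho_{v,n}>0$ by $\|f^n\|_{\rho_n}=R$, where $f^n=\phi_{a^n}$. Finally, set
$$\Psi_{v,n}(y)=\max\{G_v(y),\,|a|^{-rn}\log R_v\}-\log\max\{|y|_v,\rho_{v,n}\}.$$
For $v\notin S$ we use the same formula with $R_v=\rho_{v,n}=1$. In that case $G_v=\log^+|\cdot|_v$, and so $\Psi_{v,n}=0$.

\begin{lemma}\label{L:kernel}
Let $v\in S$ and $n\ge1$.

a) The sequence $\rho_n$ decreases strictly to a limit $\rho_\infty\le1$, and $-\log\rho_n\le O(n)$.

b) If $G_v(y)\le|a|^{-rn}\log R$, then $y\in\phi[a^n]+D_{\rho_n}$. In particular, $J_\rho=\phi[a^n]+D_\rho$ for $\rho\ge\rho_n$.

c) We have
$$\Psi_{v,n}(y)=\int_{\rho_n}^\infty k_\rho(y)\frac{d\rho}{\rho},\qquad\text{where } k_\rho=\one_{D_\rho}-\frac{\one_{J_\rho}}{[J_\rho:D_\rho]}.$$
\end{lemma}

\begin{proof}
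We compute the supremum of $|f^n|$ on $y+D_\rho$ in two ways, by additivity and by factoring:
\begin{equation}\label{E:sup}
\max\{|f^n(y)|,\|f^n\|_\rho\}=\prod_{\zeta\in\phi[a^n]}\max\{|y-\zeta|,\rho\}.
\end{equation}

a) Since $\|f^{n+1}\|_{\rho_n}=\|f\|_R>R$, we have $\rho_{n+1}<\rho_n$. Taking $y=0$ in \eqref{E:sup} gives $\log\rho_n\le|a|^{-rn}\log R$. Also $\rho_n=\|f\|_{\rho_{n+1}}\le R^{|a|^r-1}\rho_{n+1}$.

b) We have $G_v(y)=\log|y|$ outside $D_R$, and $G_v\le\log R$ on $D_R$. Therefore
\begin{equation}\label{E:trunc}
\max\{G_v(y),|a|^{-rn}\log R\}=|a|^{-rn}\log\max\{|f^n(y)|,R\}.
\end{equation}
So the hypothesis says that $|f^n(y)|\le R$. If the distance $\rho$ from $y$ to $\phi[a^n]$ exceeded $\rho_n$, then \eqref{E:sup} would give $|f^n(y)|\ge\|f^n\|_\rho>R$.

c) By \eqref{E:sup} and \eqref{E:trunc}, $\Psi_{v,n}(y)$ is the average over $\zeta\in\phi[a^n]$ of
$$\log\max\{|y-\zeta|,\rho_n\}-\log\max\{|y|,\rho_n\}=\int_{\rho_n}^\infty\left(\one_{D_\rho}(y)-\one_{D_\rho}(y-\zeta)\right)\frac{d\rho}{\rho}.$$
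By b), the average of the integrand is $k_\rho(y)$.
\end{proof}

Let $\nu$ be a finitely supported real measure on $\C_v$ and let $\rho>\rho_\infty$. For a coset $Y$ of $D_\rho$, put $\overline\nu(Y)=\nu(Y+J_\rho)/[J_\rho:D_\rho]$. The map $\nu\mapsto\overline\nu$ is an orthogonal projection in $\ell^2(\C_v/D_\rho)$. Hence
\begin{equation}\label{E:Delta}
\Delta_\rho(\nu):=\sum_{y,y'}\nu(y)\nu(y')k_\rho(y-y')=\sum_Y\left(\nu(Y)^2-\overline\nu(Y)^2\right)=\sum_Y\left(\nu(Y)-\overline\nu(Y)\right)^2.
\end{equation}
In particular, $\Delta_\rho$ is a non-negative quadratic form.

\begin{proposition}\label{P:equi}
Fix $v\in S$, a radius $\rho^*>\rho_\infty$, and a nontrivial character $\chi$ of the finite group $J_{\rho^*}/D_{\rho^*}$. Regard $\chi$ as a function on $\C_v$ which is zero outside $J_{\rho^*}$. Let $\mu$ be a probability measure supported on finitely many points of $K^{\alg}$ of height at most $H$, and suppose that $\sum_y\mu(y)^2\le\theta\le1$. Then
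$$\E\,\Big|\sum_y\mu(y)\chi(\sigma y)\Big|^2\ll H+\theta\log(2/\theta).$$
\end{proposition}

\begin{proof}
Fix $n_0\ge1$ with $\rho_{n_0}<\rho^*$, and let $n\ge n_0$ be minimal with $|a|^{-rn}\le\theta$. For $y\ne0$ and every $v'\in U$,
$$\Psi_{v',n}(y)\le G_{v'}(y)+|a|^{-rn}\log R_{v'}-\log|y|_{v'}.$$
By \eqref{E:product}, it follows that $\sum_{v'\in S}\E\Psi_{v',n}(\sigma y)\le\hhat(y)+O(\theta)$. For $y=0$ this sum is at most $O(n)$, by Lemma~\ref{L:kernel}~a). We apply these bounds to $y-y'$ and integrate against $\mu\times\mu$. Each place contributes a non-negative amount, by Lemma~\ref{L:kernel}~c) and \eqref{E:Delta}. Keeping only part of the contribution of $v$, we get
\begin{equation}\label{E:energy}
\int_{\rho_{n_0}}^{\rho^*}\E\,\Delta_\rho(\sigma\mu)\frac{d\rho}{\rho}\ll H+\theta\log(2/\theta).
\end{equation}

Let $\rho_{n_0}\le\rho\le\rho^*$ and $\nu=\sigma\mu$. Since $\chi$ is nontrivial on $\phi_{\tor}$, it induces a nontrivial character of $J_\rho/D_\rho$. This group has order at most $|a|^{rn_0}$, and $\overline\nu$ is constant on it. By the Cauchy-Schwarz inequality,
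$$\Big|\int_{J_\rho}\chi\,d\nu\Big|^2=\Big|\sum_{Y\subset J_\rho}\chi(Y)\left(\nu(Y)-\overline\nu(Y)\right)\Big|^2\ll\Delta_\rho(\nu).$$
By Lemma~\ref{L:kernel}~b), the mass of $\nu$ outside $J_\rho$ is $\ll\int G_v\,d\nu$. This mass is at most $1$, so its square obeys the same bound. Hence $\E|\int\chi\,d\nu|^2\ll\E\Delta_\rho(\nu)+H$, and we conclude by \eqref{E:energy}.
\end{proof}

\section{Finite places of bad reduction}

In this section $v$ is a finite bad place. We use Drinfeld's version of the Tate uniformization \cite[Propositions 7.1 and 7.2]{Dri}, which says the following. Over a finite extension of $K_v$ there is an element $\gamma=\gamma_v$ such that $\gamma^{-1}\phi\gamma$ has integral coefficients and reduces to a Drinfeld module of some rank $s\ge1$. Over a finite extension there are also a Drinfeld module $\psi$ of rank $s$ with good reduction, and a projective submodule $\Lambda$ of rank $m=r-s$ of its points, such that $\Lambda$ meets each disc in a finite set and
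$$\Theta(u)=\gamma u\prod_{\lambda\in\Lambda\setminus\{0\}}(1-u/\lambda)$$
is a surjective morphism $\psi(\C_v)\to\phi(\C_v)$ with kernel $\Lambda$.

We say that \emph{the rank drops by $m$} at $v$; here $1\le m\le r-1$. Since $f$ is monic, $|\gamma|\le1$.

Let $\mathcal U$ be the quotient of $\psi(\C_v)$ by its submodule $D_1$, and put $\|u\|=(\log^+|u|)^{1/s}$. Then $\|\psi_b(u)\|=|b|\,\|u\|$, so that $\mathcal U$ is an $F$-vector space with an ultrametric norm. We write $B_\delta$ for its closed ball of radius $\delta$. A \emph{logarithm} of $y\in\C_v$ is the class in $\mathcal U$ of an element of $\Theta^{-1}(y)$.

The module $\Lambda$ embeds in $\mathcal U$, and its span $W=F\Lambda$ is the set of logarithms of torsion points. The norm extends to a seminorm on $W\otimes F_\infty$. If this seminorm vanished on a line, then the infinitely many points of $\Lambda$ near that line would have bounded norm. So it is a norm, and therefore it is equivalent to the maximum norm in any basis.

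Let $\delta_0$ be the least norm of a nonzero element of $\Lambda$. For $0<\delta<\delta_0$ put $\rho(\delta)=|\gamma|\exp(\delta^s)$. If $\|u\|<\delta_0$, then $|\Theta(u)|=|\gamma|\,|u|$, and $\Theta$ maps discs onto discs. So for any logarithm $u$ of $y$,
\begin{equation}\label{E:dictionary}
y\in D_{\rho(\delta)}\iff u\in\Lambda+B_\delta,\qquad y\in J_{\rho(\delta)}\iff u\in W+B_\delta.
\end{equation}
Thus $J_{\rho(\delta)}/D_{\rho(\delta)}\cong W/(\Lambda+W\cap B_\delta)$, a group of order $\ll\delta^{-m}$.

\begin{lemma}\label{L:escape}
We have $\rho_\infty=|\gamma|$. If $0<\delta<\delta_0$ and $y\notin J_{\rho(\delta)}$, then $G_v(y)\gg\delta^r$.
\end{lemma}

\begin{proof}
Choose $C\ge\delta_0$ such that each point of $D_R$ has a logarithm in $B_C$. Let $n$ be minimal with $C|a|^{-n}\le\delta$. Then $f^n(D_{\rho(\delta)})\supset D_R$, and so $\rho_n\le\rho(\delta)$. On the other hand $\rho_n>|\gamma|$, because $f$ preserves $D_{|\gamma|}$. Letting $\delta\to0$ proves the first assertion.

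Let $u$ be a logarithm of $y$. If $G_v(y)\le|a|^{-rn}\log R$, then $f^n(y)\in D_R$ by \eqref{E:trunc}. Hence $a^nu\in\Lambda+B_C$ and $u\in W+B_\delta$. As $|a|^{-n}\gg\delta$, the second assertion follows.
\end{proof}

The next lemma says that for a point with little wild ramification, a logarithm is best approximated in $W$ by fractions with small denominators.

\begin{lemma}\label{L:denominator}
There is a constant $C_1$ with the following property. Let $y\in K^{\alg}$, let $u$ be a logarithm of $y$, and let $z\in W$. Then there exist $\lambda\in\Lambda$ and a nonzero $b\in A$ such that
$$|b|\le C_1e_v(y)^{m/s}\quad\text{and}\quad\|u-\lambda/b\|\le\|u-z\|.$$
\end{lemma}

\begin{proof}
Put $e=e_v(y)$. Let $e_0$ be the ramification index of a finite extension of $K_v$ containing $\gamma$ and $\Lambda$. Take $\delta=c\,e^{-1/s}$, where the constant $c>0$ satisfies $c<\delta_0$ and $c^s<\deg v/e_0$. By the Riemann-Roch theorem, $A$ has $\gg X$ elements of absolute value at most $X$. The pigeonhole principle in $W/(\Lambda+W\cap B_\delta)$ therefore gives $b\ne0$ and $\lambda\in\Lambda$ with $|b|\ll\delta^{-m}$ and $\|bz-\lambda\|\le\delta$.

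It is enough to show that $\|bz-\lambda\|\le\|b(u-z)\|$. Suppose not. Then $bu-\lambda$, which is a logarithm of $\phi_b(y)$, has the same nonzero norm as $bz-\lambda$. Hence
$$\xi:=\frac{e_0}{\deg v}\,\|bz-\lambda\|^s=\frac{e_0}{\deg v}\,\log|\phi_b(y)/\gamma|$$
satisfies $0<\xi<1/e$. Each element of $W$ has the form $\lambda'/b'$, where $|b'|$ is a power of $p$. So the first expression shows that $\xi\in\Z[1/p]$. The second shows that $e(w|v)\xi\in\Z$, where $w$ is the place of $K(y)$ induced by $|\cdot|_v$. Thus $e\xi\in\Z$, which is a contradiction.
\end{proof}

We now construct the character to which Proposition~\ref{P:equi} will be applied. Fix a nonzero linear form $\ell:W\to F$ with $\ell(\Lambda)\subset A$, and a nontrivial continuous character $\chi_0$ of $F_\infty/A$. Choose $0<\delta_1<\delta_0$ such that $\chi_0\circ\ell$ is trivial on $W\cap B_{\delta_1}$. By \eqref{E:dictionary}, $\chi_0\circ\ell$ defines a nontrivial character $\chi_v$ of $J_{\rho(\delta_1)}/D_{\rho(\delta_1)}$. By Lemma~\ref{L:escape}, $\rho(\delta_1)>\rho_\infty$. If $u$ is a logarithm of $y$, $z\in W$ and $b\in A$, then
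\begin{equation}\label{E:chi}
\chi_v(\phi_b(y))=\chi_0(b\,\ell(z))\quad\text{whenever }|b|\,\|u-z\|\le\delta_1.
\end{equation}

\section{Lehmer type inequalities}

We state the conjecture of Denis in the generality of \cite[Conjecture 4.1]{Ghi}.

\begin{conjecture}\label{C:Denis}
All non-torsion points $x\in K^{\alg}$ satisfy $\hhat(x)\gg1/[K(x):K]$.
\end{conjecture}

The exponent cannot be less than $1$, as one sees from the division points of a fixed non-torsion point. The goal of this section is the following result.

\begin{theorem}\label{T:main}
Assume that the rank of $\phi$ drops by $m\ge1$ at some finite place. Then every non-torsion $x\in K^{\alg}$ of degree $d=[K(x):K]$ satisfies
$$\hhat(x)\gg(d\log2d)^{-\kappa},\qquad\text{where }\kappa=\frac{m(r+1)(r+2)}{r^2+r+m}.$$
\end{theorem}

For $m=1$ we have $\kappa=1+\frac{2r+1}{r^2+r+1}<1+\frac2r$, which gives the next statement.

\begin{corollary}\label{C:main}
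If the rank of $\phi$ drops by one at some finite place, then every non-torsion $x\in K^{\alg}$ satisfies $\hhat(x)\gg[K(x):K]^{-1-2/r}$.
\end{corollary}

\begin{example}
Let $A=\F_q[t]$, $K=\F_q(T)$ and $\phi_t=T+a_1\tau+\dots+a_r\tau^r$, with $r\ge2$ and $a_j\in\F_q[T]$. Corollary~\ref{C:main} applies as soon as some prime divides $a_r$ but not $a_{r-1}$. Among the modules whose coefficients have degree at most $n$, the proportion with this property tends to $1$ as $n\to\infty$.
\end{example}

\begin{remark}
We do not prove Conjecture~\ref{C:Denis}. Theorem~\ref{T:main} says nothing about modules with no finite bad place, such as the Carlitz module. Also, our constants depend on $\phi$, whereas those of \cite[Theorem 4.15]{Ghi} are uniform. In finite characteristic every place is finite. So in that case either Theorem~\ref{T:main} applies, or $S$ is empty and the conjecture holds by \cite[Remark 4.21]{Ghi}.
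\end{remark}

Theorem~\ref{T:main} will follow from two inequalities in which the degree does not appear. The first is strong when some place above $v$ is highly ramified, and the second when none is.

\begin{theorem}\label{T:places}
Let $L$ be a finite extension of $K$ which has a place of weight $\omega$ above a bad place of $\phi$. Then $\#\phi_{\tor}(L)\ll\omega^{-1}\log(2/\omega)$, and every non-torsion $x\in L$ satisfies
$$\hhat(x)\gg\omega^{r+1}\left(\log(2/\omega)\right)^{-r}.$$
In particular, if the set $S_x$ of bad places of $K(x)$ is not empty, then $\hhat(x)\gg|S_x|^{-r-1}(\log2|S_x|)^{-r}$.
\end{theorem}

\begin{theorem}\label{T:wild}
Assume that the rank of $\phi$ drops by $m\ge1$ at the finite place $v$. Then every non-torsion $x\in K^{\alg}$ satisfies
$$\hhat(x)\gg e_v(x)^{-m(r+2)/(r-m)}.$$
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{T:places}]
Let $w|v$ be the given place, and let $\sigma_0$ induce it. Fix $\rho>1$ smaller than the absolute value of some root of $f$. Then $\rho>\rho_\infty$ and $J_\rho\ne D_\rho$, so we may fix a nontrivial character $\chi$ of $J_\rho/D_\rho$. By Lemma~\ref{L:kernel}~b), there is a constant $\eta>0$ such that $G_v(y)\le\eta$ implies $y\in J_\rho$.

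Let $V\subset L$ be a finite additive group whose elements have height at most $H$. We claim that
\begin{equation}\label{E:pigeon}
\omega\ll H+\frac{\log(2\#V)}{\#V}.
\end{equation}
We may assume that $H\le\eta\omega$. For $y\in V$ we have $\omega\,G_v(\sigma_0y)\le\hhat(y)$, and so $\sigma_0V\subset J_\rho$. Hence the subgroup $V'=\{y\in V:\sigma_0y\in D_\rho\}$ has bounded index in $V$. Whenever $\sigma$ induces $w$, we have $\sigma V'\subset D_\rho$, and so $\chi=1$ on $\sigma V'$. Now Proposition~\ref{P:equi}, for the uniform measure on $V'$, gives \eqref{E:pigeon}.

Taking for $V$ any finite subgroup of $\phi_{\tor}(L)$, with $H=0$, we obtain the bound on the torsion. If $x$ is not torsion, take $V=\{\phi_b(x):|b|\le X\}$ with $X=C\omega^{-1}\log(2/\omega)$. Then $\#V\gg X$, and we may take $H=X^r\hhat(x)$. For a large enough constant $C$, inequality \eqref{E:pigeon} gives $X^r\hhat(x)\gg\omega$. The last assertion holds because the weights above $v$ add up to $1$.
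\end{proof}

The proof of Theorem~\ref{T:wild} uses the conjugates of many multiples of $x$. The next two lemmas, in which we assume $S\ne\emptyset$, limit the coincidences among these points. We start with Dobrowolski's observation that, for a non-torsion $x$ and nonzero $b,b'\in A$,
\begin{equation}\label{E:Dob}
\text{if $\phi_b(x)$ and $\phi_{b'}(x)$ are conjugate, then $b'/b\in A^*$.}
\end{equation}
Indeed, some $\sigma$ multiplies the nonzero vector $x\in\phi(K^{\alg})\otimes_AF$ by $b'/b$, and a power of $\sigma$ fixes $x$.

\begin{lemma}\label{L:conductor}
For $x\in K^{\alg}$, let $\mathfrak n(x)$ be the annihilator of the set of all torsion points of the form $\sigma x-x$. Then $|\mathfrak n(x)|\ll N(x)^5$.
\end{lemma}

\begin{proof}
Write $\mathfrak n=\mathfrak n(x)$. The $\sigma$ for which $\sigma x-x$ is torsion form a group $\Gamma$. For a prime $\mathfrak l\mid\mathfrak n$, those for which $\mathfrak n\mathfrak l^{-1}$ kills $\sigma x-x$ form a proper subgroup. So for at least half of $\Gamma$, the ideals $\Ann(\sigma x-x)$ and $\mathfrak n$ are divisible by the same power of $\mathfrak l$. Averaging $\log|\Ann(\sigma x-x)|$ over $\Gamma$, we find a torsion point $\zeta=\sigma x-x$ with $|\Ann(\zeta)|\ge|\mathfrak n|^{1/2}$. We have $N(\zeta)\le N(x)^2$, and so Theorem~\ref{T:places} gives
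$$|\Ann(\zeta)|\le\#\phi_{\tor}(K(\zeta))\ll N(x)^2\log2N(x).\qedhere$$
\end{proof}

\begin{lemma}\label{L:collision}
Fix $C\ge1$. Let $Q\ge2$, and let $x$ be a non-torsion point with $\hhat(x)\le Q^{-r-2}$. Let $\mathcal B$ be a set of at least $Q/C$ nonzero elements of $A$ of absolute value at most $CQ$. Let $\mu$ be the distribution of $\sigma\phi_b(x)$, where $b$ is uniform in $\mathcal B$ and independent of $\sigma$. Then
$$\sum_y\mu(y)^2\ll_C Q^{-2-1/(2r+2)}.$$
\end{lemma}

\begin{proof}
By \eqref{E:Dob}, we have $\sum_y\mu(y)^2\ll Q^{-2}\Sigma$, where
$$\Sigma=\sum_{b\in\mathcal B}\frac1{N(\phi_b(x))}=\sum_{b\in\mathcal B}\Prob\left(\phi_b(\sigma x-x)=0\right).$$
If $N(x)\ge Q^{r+2}$, then $N(\phi_b(x))\ge N(x)/|b|^r\gg Q^2$, and so $\Sigma\ll1/Q$.

Assume now that $N(x)<Q^{r+2}$. By Lemma~\ref{L:conductor} and the usual bound for the divisor function, $\mathfrak n(x)$ has $\ll_\varepsilon Q^\varepsilon$ divisors, for each $\varepsilon>0$. Moreover,
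\begin{equation}\label{E:Sigma}
\Sigma=\sum_{\mathfrak g\mid\mathfrak n(x)}\#(\mathcal B\cap\mathfrak g)\cdot\Prob\left(\Ann(\sigma x-x)=\mathfrak g\right).
\end{equation}
By the Riemann-Roch theorem, $\#(\mathcal B\cap\mathfrak g)\ll Q/|\mathfrak g|$, and $\mathfrak g$ contains some $g\ne0$ with $|g|\ll|\mathfrak g|$. The probability in \eqref{E:Sigma} is at most $1/N_g$, where $N_g=N(\phi_g(x))<Q^{r+2}$. Theorem~\ref{T:places}, with $\omega\ge1/N_g$, gives
$$|g|^rQ^{-r-2}\ge\hhat(\phi_g(x))\gg N_g^{-r-1}(\log Q)^{-r}.$$
Hence $|\mathfrak g|N_g\gg Q^{1+1/(r+1)}/\log Q$. So each term of \eqref{E:Sigma} is $\ll Q^{-1/(r+1)}\log Q$, and $\Sigma\ll Q^{-1/(2r+2)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:wild}]
We use the notation of Section 3. The idea is that fractions with denominator at most $Q$ avoid a punctured neighbourhood of $0$ in $F_\infty/A$ of measure about $1/Q$. This gap can be detected by evaluating the single character $\chi_v$ on about $Q$ multiples of $x$.

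The characters of $F_\infty/A$ are the maps $\beta\mapsto\chi_0(\xi\beta)$, where $\xi$ runs over a discrete $A$-module $A^\vee$ with $A\subset A^\vee\subset F_\infty$. Since $F_\infty/A$ is compact, $A^\vee/A$ is finite. Fix a nonzero $b_1\in A$ with $b_1A^\vee\subset A$. For $0<\delta<1$, let $\mathcal B_\delta\subset A$ consist of the elements $b_1\xi$ for which $\xi\in A^\vee$ gives a character which is trivial on $\{|\beta|\le\delta\}$. Then $\#\mathcal B_\delta\asymp1/\delta$, and $|b|\ll1/\delta$ for $b\in\mathcal B_\delta$. By the orthogonality of characters,
\begin{equation}\label{E:orth}
\frac1{\#\mathcal B_\delta}\sum_{b\in\mathcal B_\delta}\chi_0(b\alpha)=
\begin{cases}1,&\text{if $b_1\alpha$ is within $\delta$ of $A$,}\\0,&\text{otherwise.}\end{cases}
\end{equation}

Let $Q=C_2e_v(x)^{m/s}$, where $C_2\ge C_1$ is a large constant. The implied constants below do not depend on $C_2$. We have to show that $\hhat(x)\gg Q^{-r-2}$, so we may assume that $\hhat(x)\le Q^{-r-2}$. Take $\delta=1/(2Q)$, and take $\delta'<\delta$ with $\delta'\gg\delta$ and $\#\mathcal B_{\delta'}\ge2\#\mathcal B_\delta$. Write $\mathcal B=\mathcal B_\delta$ and $\mathcal B'=\mathcal B_{\delta'}$, so that $\mathcal B\subset\mathcal B'$.

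Call $\sigma$ \emph{regular} if $\sigma x$ has a logarithm $u$ such that, for some $z\in W$, we have $|b|\,\|u-z\|\le\delta_1$ for all $b\in\mathcal B'$. If $\sigma$ is not regular, then $G_v(\sigma x)\gg Q^{-r}$ by Lemma~\ref{L:escape}. Therefore
$$\Prob(\sigma\text{ is not regular})\ll Q^r\hhat(x)\le Q^{-2}.$$

Let $\sigma$ be regular. By Lemma~\ref{L:denominator}, we may take $z=\lambda/b_0$ with $\lambda\in\Lambda$ and $0<|b_0|\le Q$. Put $\alpha=\ell(z)$. Then $b_1\alpha\in b_0^{-1}A$, so its distance to $A$ is either $0$ or at least $1/Q$. Thus \eqref{E:orth} has the same value for $\delta$ and for $\delta'$. By \eqref{E:chi}, this means that
$$\frac1{\#\mathcal B}\sum_{b\in\mathcal B}\chi_v(\sigma\phi_b(x))=\frac1{\#\mathcal B'}\sum_{b\in\mathcal B'}\chi_v(\sigma\phi_b(x)).$$
The terms with $b=0$ on the two sides differ by $1/\#\mathcal B-1/\#\mathcal B'\gg1/Q$. Let $\mu$ and $\mu'$ be the measures of Lemma~\ref{L:collision} for $\mathcal B\setminus\{0\}$ and $\mathcal B'\setminus\{0\}$. Averaging over $\sigma$, we obtain
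$$\frac1Q\ll\Big|\int\chi_v\,d\mu\Big|+\Big|\int\chi_v\,d\mu'\Big|+\frac1{Q^2}.$$
Both measures are invariant under every $\sigma$. So Proposition~\ref{P:equi} and Lemma~\ref{L:collision} yield
$$Q^{-2}\ll Q^r\hhat(x)+Q^{-2-1/(2r+2)}\log Q.$$
When $C_2$ is large enough, the last term can be absorbed into the left side. Hence $\hhat(x)\gg Q^{-r-2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Put $e=e_v(x)$ and $\beta=m(r+2)/(r-m)$. Some place of $K(x)$ above $v$ has weight at least $e/d$. So Theorems~\ref{T:places} and \ref{T:wild} give
$$\hhat(x)\gg\left(\frac{e}{d\log2d}\right)^{r+1}\quad\text{and}\quad\hhat(x)\gg e^{-\beta}.$$
We raise the first inequality to the power $\beta$ and the second to the power $r+1$, and we multiply. This eliminates $e$ and leaves the exponent $\beta(r+1)/(\beta+r+1)=\kappa$.
\end{proof}

\section{The Mordell-Weil theorem for infinite algebraic extensions}

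Since Theorems~\ref{T:places} and \ref{T:wild} do not involve the degree, they can be used over very large fields.

\begin{theorem}\label{T:MW}
Let $v$ be a bad place of $\phi$ and let $L$ be an algebraic extension of $K$. Assume one of the following:

a) $v$ has only finitely many extensions to $L$;

b) $v$ is finite and $e_v(x)$ is bounded for $x\in L$.

\noindent Then $\phi_{\tor}(L)$ is finite, and $\phi(L)$ is its direct sum with a free module of rank $\aleph_0$.
\end{theorem}

\begin{proof}
By Theorem~\ref{T:places} in case a), and by Theorem~\ref{T:wild} in case b), the non-torsion points of $L$ have height bounded below by a positive constant.

In case a), Theorem~\ref{T:places} also bounds the torsion. In case b), apply Lemma~\ref{L:denominator} with $z=u$ to the conjugates of the points of $\phi_{\tor}(L)$. Only finitely many elements $b$ can occur; let $b_0$ be their product. Then $V=\phi_{b_0}(\phi_{\tor}(L))$ satisfies $\sigma V\subset D_{|\gamma|}$ for all $\sigma$. For each finite subgroup $V'\subset V$, Proposition~\ref{P:equi} applied to $\chi_v$ gives $1\ll\log(2\#V')/\#V'$. So $V$ is finite, and hence $\phi_{\tor}(L)$ is finite.

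By \cite[Lemma 5.10]{Ghi}, finite torsion together with a positive lower bound for the height of the other points implies that each submodule of $\phi(L)$ of finite rank is finitely generated. The rank of $\phi(L)$ is $\aleph_0$, because $L$ is countable and $\phi(K)$ has rank $\aleph_0$ (see \cite{Poo} and \cite{Wan}). By \cite[Proposition 10]{Poo}, a module with these two properties has the stated structure.
\end{proof}

Case a) covers the perfect closure of $K$ and the field $\F_p^{\alg}K$, which are treated in \cite{Ghi}. It also covers every extension which is totally ramified at $v$. Case b) covers the maximal extension of $K$ which is tamely ramified above $v$, with no condition at the other places.

\section{Finite characteristic and the separable degree}

In this section $A=\F_q[t]$, and $\ker(i)$ is generated by an irreducible polynomial $\varpi$. The \emph{height} $h\ge1$ of $\phi$ is given by $\#\phi[\varpi^n]=|\varpi|^{(r-h)n}$. If $\phi$ has a bad place, then $h<r$, because $\varpi^{-1}\Lambda/\Lambda\ne0$. In that case Ghioca \cite[Corollary 6.9]{Ghi} showed that $\hhat(x)\gg1$ for the non-torsion points with $N(x)=1$. For a large class of modules we now find the exact dependence on $N(x)$.

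\begin{theorem}\label{T:sep}
Assume that $\phi$ has at least one bad place, and that the rank drops by one at each bad place. Then every non-torsion $x\in K^{\alg}$ satisfies
$$\hhat(x)\gg[K(x):K]_{\sep}^{-r/(r-h)}.$$
\end{theorem}

\begin{remark}
Theorem~\ref{T:sep} is sharp. Fix a non-torsion $y\in K$ and let $\phi_{\varpi^n}(x)=y$. Then $N(x)\le|\varpi|^{(r-h)n}$, and so
$$\hhat(x)=|\varpi|^{-rn}\,\hhat(y)\le\hhat(y)\,N(x)^{-r/(r-h)}.$$
Moreover, $N(x)\to\infty$ with $n$, by the theorem itself.
\end{remark}

\begin{example}
Let $K=\F_q(T)$ and $\phi_t=a_1\tau+\dots+a_r\tau^r$, where $r\ge2$ and $a_j$ is a polynomial of degree $n(q^j-1)$, for some $n\ge1$. If $a_{r-1}$ and $a_r$ are coprime, then Theorem~\ref{T:sep} applies with $h=1$. The exponent is $1+1/(r-1)$. For $r\ge3$ this also improves on Theorem~\ref{T:main}.
\end{example}

For the rest of the section we assume the hypotheses of Theorem~\ref{T:sep}. Put $\gamma_v=1$ for $v\notin S$. By Lemma~\ref{L:escape}, the functions $\Psi_{v,n}$ converge to
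$$\Psi_v(y)=G_v(y)-\log\max\{|y|_v,|\gamma_v|_v\}.$$
Let $\Psi(y)=\sum_v\E\Psi_v(\sigma y)$. For $y\ne0$, the product formula gives
\begin{equation}\label{E:I}
\Psi(y)=\hhat(y)-I(y),\qquad\text{where }I(y)=\sum_{v\in U}\E\log^+|\gamma_v/\sigma y|_v\ge0.
\end{equation}
Thus $I(y)>0$ exactly when $y$ reduces to zero in a stable model at some place above $U$. This condition is unaffected by finite extensions of $K$.

Let $\mu_x$ be the uniform probability measure on the conjugates of $x$. Its \emph{energy} is
$$\mathcal E(x)=\sum_{y,y'}\mu_x(y)\mu_x(y')\Psi(y-y')=\sum_{v\in S}\int_{|\gamma_v|}^\infty\Delta_\rho(\mu_x)\frac{d\rho}{\rho}.$$
We will bound $\mathcal E(x)$ from above using the hypothesis on the bad places, and from below using the inseparability of $\phi_\varpi$.

We first make the objects of Section 3 explicit. For $v\in S$ we have $\Lambda=A\lambda_0$ and $\delta_0=\|\lambda_0\|$. Take $\ell(\alpha\lambda_0)=\alpha$ and $\delta_1=\delta_0q^{-2}$. Let $\chi_0(\alpha)$ be a nontrivial character of $\F_q$ evaluated at the coefficient of $t^{-1}$ in $\alpha$. For $\rho\ge\rho(\delta_0/q)$ we have $J_\rho=D_\rho$, and so $k_\rho=0$. The remaining radii $\rho>|\gamma|$ are divided into the intervals
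$$\mathcal I_j=\left[\rho(\delta_0q^{-j-1}),\,\rho(\delta_0q^{-j})\right),\qquad\int_{\mathcal I_j}\frac{d\rho}{\rho}\asymp q^{-(r-1)j}\qquad(j\ge1).$$
For $\rho\in\mathcal I_j$ we have $J_\rho/D_\rho\cong F/(A+\{|\alpha|<q^{-j}\})$. This group has order $q^j$, and its characters are the maps $\alpha\mapsto\chi_0(b\alpha)$ with $b\in A$ and $|b|<q^j$.

\begin{lemma}\label{L:upper}
For $x\in K^{\alg}$ and $X=q^l$ with $l\ge1$,
$$\mathcal E(x)\ll\sum_{v\in S}\ \sum_{0<|b|<X}|b|^{-r}\left|\E\chi_v(\sigma\phi_b(x))\right|^2+X\hhat(x)+X^{-r}.$$
\end{lemma}

\begin{proof}
Fix $v\in S$ and $\rho\in\mathcal I_j$. Write $\mu_x=\nu'+\nu''$, where $\nu'$ is the restriction of $\mu_x$ to $J_{\rho(\delta_0q^{-j-1})}$. By Lemma~\ref{L:escape}, the mass $\varepsilon$ of $\nu''$ is $\ll q^{rj}\hhat(x)$. Also $\Delta_\rho(\nu'')\le\varepsilon^2\le\varepsilon$. By \eqref{E:chi} and Parseval's identity,
$$\Delta_\rho(\nu')=q^{-j}\sum_{0<|b|<q^j}\Big|\int\chi_v\circ\phi_b\,d\nu'\Big|^2.$$
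Replacing $\nu'$ by $\mu_x$ changes each integral by at most $\varepsilon$. Hence
\begin{equation}\label{E:scale}
\Delta_\rho(\mu_x)\ll q^{-j}\sum_{0<|b|<q^j}\left|\E\chi_v(\sigma\phi_b(x))\right|^2+q^{rj}\hhat(x).
\end{equation}
We use \eqref{E:scale} for $j\le l$. For $j>l$, pick $\rho'\in\mathcal I_l$. The sum $\sum_Y\mu_x(Y)^2$ in \eqref{E:Delta} does not decrease when the radius grows, and $\overline{\mu_x}(Y)\le q^{-l}$ at the radius $\rho'$. So $\Delta_\rho(\mu_x)\le\Delta_{\rho'}(\mu_x)+q^{-l}$. We multiply these bounds by $q^{-(r-1)j}$ and sum over $j$ and $v$.
\end{proof}

\begin{lemma}\label{L:generate}
The group $P=\bigcup_n\phi[\varpi^n]$ is generated by its nonzero elements $\zeta$ with $I(\zeta)>0$.
\end{lemma}

\begin{proof}
These elements, together with $0$, form a set which is stable under $A$ and under all $\sigma$. So the group $P'$ which they generate is a Galois stable submodule. Put $P_n=\phi[\varpi^n]$ and $P'_n=P'\cap P_n$.

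Let $V$ be a finite Galois stable submodule of $\phi_{\tor}$. For $v\in S$, let $V_v$ be its image under the logarithm in $W/\Lambda\cong F/A$. It has the form $b^{-1}A/A$, of order $q^l$, say. For $\rho\in\mathcal I_j$, the average of $k_\rho$ over $V$ is $q^{-\min\{j,l\}}-q^{-j}$. Integrating and summing over $j>l$, we find
\begin{equation}\label{E:torsionsum}
\sum_{\zeta\in V}\Psi(\zeta)\asymp\#V\sum_{v\in S}(\#V_v)^{-r}.
\end{equation}
By \eqref{E:I}, $\Psi$ vanishes on $P\setminus P'$. So the left side of \eqref{E:torsionsum} is the same for $P'_n$ and for $P_n$. Since $(P_n)_v=\varpi^{-n}A/A$, we get
\begin{equation}\label{E:compare}
\#P'_n\sum_{v\in S}\left(\#(P'_n)_v\right)^{-r}\asymp\#P_n\,|\varpi|^{-rn}=|\varpi|^{-hn}.
\end{equation}

The right side tends to $0$. Hence, for each $v\in S$, the image of $P'$ in $F/A$ is infinite. Now $P'$ is the direct sum of a finite module and finitely many copies of $A[1/\varpi]/A$. One of these copies has nonzero image, and so the map has finite kernel on it. Thus $\#(P'_n)_v\gg|\varpi|^n$ for each $v\in S$. Then \eqref{E:compare} gives $\#P_n\ll\#P'_n$. So $P'$ has finite index in the divisible module $P$, and therefore $P'=P$.
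\end{proof}

By Lemma~\ref{L:generate}, there is a finite set $Z$ of nonzero torsion points with $I(\zeta)>0$ which generates a group containing $\phi[\varpi]$. We enlarge $K$ so that $Z\subset K$.

\begin{lemma}\label{L:lower}
If $N(\phi_\varpi(x))>|\varpi|^{h-r}N(x)$, then $\mathcal E(x)+2\hhat(x)\gg1/N(x)$.
\end{lemma}

\begin{proof}
By hypothesis, the set of conjugates of $x$ is not stable under translation by $\phi[\varpi]$. So for some $\zeta\in Z$ the point $x+\zeta$ is not a conjugate of $x$. Then $y-y'+\zeta\ne0$ for all conjugates $y,y'$ of $x$. The quadratic form with kernel $\Psi(y-y')$ is non-negative by \eqref{E:Delta}. We evaluate it at $\mu_x+\mu_{x+\zeta}$ and divide by $2$. Then we apply \eqref{E:I}, keeping the term $I$ only when $y=y'$:
$$0\le\mathcal E(x)+\sum_{y,y'}\mu_x(y)\mu_x(y')\Psi(y-y'+\zeta)\le\mathcal E(x)+2\hhat(x)-\frac{I(\zeta)}{N(x)}.\qedhere$$
\end{proof}

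\begin{proof}[Proof of Theorem~\ref{T:sep}]
Put $\Phi(x)=\hhat(x)N(x)^{r/(r-h)}$ and let $0<c<1$ be small. Suppose that some non-torsion $x$ has $\Phi(x)<c$, and choose one for which $N=N(x)$ is minimal. By Theorem~\ref{T:places}, $N$ tends to infinity as $c$ tends to $0$. The implied constants below do not depend on $c$.

For $b\ne0$ write $N_b=N(\phi_b(x))$. If $N_b<N$, then $\Phi(\phi_b(x))\ge c>\Phi(x)$, which means that $N_b>|b|^{h-r}N$. So in every case
\begin{equation}\label{E:drop}
N_\varpi>|\varpi|^{h-r}N\qquad\text{and}\qquad N_b\ge|b|^{1-r}N.
\end{equation}

Let $M=\lceil(\log N)^3\rceil$. By Lemma~\ref{L:conductor}, $\mathfrak n(x)$ has $\ll\log N$ prime factors. So there is a set $\mathcal P$ of $M$ monic irreducible polynomials $g$, prime to $\mathfrak n(x)$, with $|g|\ll M^2$. For $g\in\mathcal P$, the element $gb$ kills $\sigma x-x$ only if $b$ does. Hence $N_{gb}=N_b$ for all $b\ne0$. By \eqref{E:drop}, Lemma~\ref{L:lower} applies to $\phi_g(x)$ and gives
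\begin{equation}\label{E:low}
\frac1N\ll\mathcal E(\phi_g(x))+M^{2r}\hhat(x)\qquad\text{for all }g\in\mathcal P.
\end{equation}

Fix $v\in S$ and $b\ne0$, and put $\beta_g=\E\chi_v(\sigma\phi_{gb}(x))$. By \eqref{E:Dob}, the orbits of the points $\phi_{gb}(x)$ are pairwise disjoint. Apply Proposition~\ref{P:equi} to the union of any $j$ of them. It shows that the mean of the corresponding numbers $\beta_g$ has squared modulus
$$\ll M^{2r}|b|^r\hhat(x)+\frac{\log N}{jN_b}.$$
Among the $j$ numbers $\beta_g$ of largest modulus, at least $j/4$ lie in one quadrant of the complex plane. The modulus of their mean is at least $1/\sqrt2$ times the $j$-th largest modulus. So the $j$-th largest of the $|\beta_g|^2$ satisfies the same bound. Summing over $j$ and using \eqref{E:drop}, we get
$$\frac1M\sum_{g\in\mathcal P}|b|^{-r}|\beta_g|^2\ll M^{2r}\hhat(x)+\frac{\log N\log M}{M\,N\,|b|}.$$

Now we average \eqref{E:low} over $g$, and we apply Lemma~\ref{L:upper} to each $\phi_g(x)$ with $X\asymp(N\log N)^{1/r}$. Since $\sum_{0<|b|<X}1/|b|\ll\log N$, the result is
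$$\frac1N\ll XM^{2r}\hhat(x)+\frac{(\log N)^2\log M}{MN}+\frac1{N\log N}.$$
The last two terms are $o(1/N)$. So for small $c$ we obtain
$$\hhat(x)\gg N^{-1-1/r}(\log N)^{-6r-1}.$$
But $r/(r-h)\ge r/(r-1)>1+1/r$. Hence $\Phi(x)>1$ once $N$ is large, which contradicts $\Phi(x)<c$.
\end{proof}

\end{document}
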